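\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tria}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The $L^2$-Projection under a Minimum Angle Condition]{Sobolev Stability of the $L^2$-Projection under a Minimum Angle Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{65N30, 65N50, 65N12, 65M60}
\keywords{$L^2$-projection, Sobolev stability, minimum angle condition, Delaunay refinement, Lagrange elements, Muckenhoupt condition}

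\begin{abstract}
We prove that the $L^2$-projection onto Lagrange elements of any degree $K\geq 2$ is $W^{1,2}$-stable on all planar triangulations whose angles are at least $20^\circ$. For linear elements the same holds with $36^\circ$. Nothing is assumed about the grading of the mesh or the way it was generated. For $K\geq2$ this covers the unstructured meshes produced by Delaunay refinement. The proof replaces the grading condition by a Muckenhoupt condition on single vertex and edge patches, which follows from the angle bound.
\end{abstract}

\maketitle

\section{Introduction}

Galerkin methods for parabolic problems depend on the behavior of the $L^2$-projection $Q$ in Sobolev norms. For the semidiscrete heat equation, quasi-optimality is equivalent to the estimate
\begin{align}\label{eq:goal}
  \norm{\nabla Qu}_2\leq C\,\norm{\nabla u}_2
\end{align}
with a mesh independent constant \cite{TV16}. Most local estimates in finite element theory require only a lower bound on the angles of the mesh, and this is also the guarantee that a mesh generator provides. One would therefore like to derive \eqref{eq:goal} from the angles alone.

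The known proofs of \eqref{eq:goal} use different information. Since the work of Crouzeix and Thom\'ee \cite{CT87} they limit the speed at which the mesh size changes from one layer of elements to the next, that is, the grading. This condition enters either through weighted element mass matrices \cite{BPS02,Car02} or through the exponential decay of $Q$ \cite{BY14,DST21}. In one dimension some such condition is necessary \cite{BY14}. For triangles, Diening, Storn and Tscherpel \cite{DST21} obtain \eqref{eq:goal} for degree $K$ if the grading $\gamma$ satisfies
\begin{align}\label{eq:DST}
  \gamma<\frac{\sqrt{2K+2}+\sqrt K}{\sqrt{2K+2}-\sqrt K}.
\end{align}

The grading then has to be estimated separately for each refinement algorithm. This has been done for red-green-blue refinement \cite{Car04}, for newest vertex bisection and red-green refinement \cite{GHS16}, and for bisection in all dimensions \cite{DST23}. Hybrid meshes are treated in \cite{DLT26}, which also surveys the literature and notes that all available results rest on grading assumptions. Such estimates exploit the refinement history, which an unstructured or smoothed mesh does not have. Moreover, meshes of standard quality can violate \eqref{eq:DST}, see Remark~\ref{rem:Morley}. The only result of the desired type that we know concerns another norm: for linear elements in the plane a minimum angle bound implies $L^\infty$-stability \cite{Osw08}.

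Here we show that in two dimensions \eqref{eq:goal} holds on \emph{every} triangulation with angles at least
\begin{align}\label{eq:thetaK}
  \theta_K\coloneqq\begin{cases}36^\circ&\text{for }K=1,\\ 20^\circ&\text{for all }K\geq2,\end{cases}
\end{align}
see Theorem~\ref{thm:main}. The value $20^\circ$ lies below the angle guaranteed by Ruppert's Delaunay refinement algorithm \cite{Rup95,She02}. A bounded number of worse triangles is allowed. For $K\geq2$ the angle bound can also be replaced by an affine invariant condition on valences and areas (Corollary~\ref{cor:valence}).

Our argument does not compare the decay of $Q$ with the growth of a weight. It controls a weight $\rho$ by the product of the averages of $\rho^2$ and $\rho^{-2}$ over a single patch. This is Muckenhoupt's $A_2$ characteristic \cite{Muc72}, and it is the squared weighted norm of the averaging operator on the patch. For the weight $\abs T^{-1/2}$, which is the one needed for \eqref{eq:goal}, the characteristic is at most the number of triangles in the patch, however much their sizes differ. It remains to show that the element mass matrix is close enough to a block diagonal one, for every degree. For this we use vertex and edge functions of minimal $L^2$-norm. Decompositions of this kind are known from the preconditioning of high order mass matrices, see Ainsworth and Jiang \cite{AJ19}, but we need explicit constants.

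The results are restricted to two dimensions and to the exponent $p=2$, and we do not claim that the angles in \eqref{eq:thetaK} are optimal.

The paper is organized as follows. Section~\ref{sec:criterion} derives weighted $L^2$-estimates from a condition on one triangle and a condition on patches. Section~\ref{sec:element} verifies the first condition for all degrees, and Section~\ref{sec:patches} deduces the second from the angle bound. Section~\ref{sec:sobolev} combines the two and discusses mesh generation.

\section{Weighted Estimates without Grading}\label{sec:criterion}

\subsection{Notation}
Let $\Omega\subset\mathbb R^2$ be a bounded polygonal Lipschitz domain, and let $\tria$ be a conforming triangulation of $\Omega$. Let $\Gamma\subset\partial\Omega$ be a possibly empty union of closed edges. We denote by $\mathcal L^1_K(\tria)$ the continuous piecewise polynomials of degree at most $K\geq1$, and by $Q$ the $L^2$-projection onto
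\begin{align*}
  \mathcal L^1_{K,\Gamma}(\tria)\coloneqq\{v\in\mathcal L^1_K(\tria)\colon v|_\Gamma=0\}.
\end{align*}
The norm and inner product of $L^2(\Omega)$ are $\norm\cdot_2$ and $\skp\cdot\cdot$. On a triangle $T$ we use the affine invariant quantities
\begin{align*}
  \skp vw_T\coloneqq\frac1{\abs T}\int_Tvw\dd x,\qquad\norm v_T^2\coloneqq\skp vv_T.
\end{align*}
We write $\PP_K$ for polynomials of degree at most $K$, and $\PP_K^0$ for those on $[0,1]$ that vanish at both endpoints. Edges are identified with $[0,1]$.

Vertices and edges are both called \emph{faces}. A face is \emph{free} if it is not contained in $\Gamma$. The patch $\omega_F$ is the set of triangles containing $F$, and $\abs{\omega_F}$ is its area. A \emph{weight} is a positive piecewise constant function $\rho$ with values $\rho_T$.

\begin{definition}[Patch characteristic]\label{def:kappa}
For a weight $\rho$ and a face $F$ we set
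\begin{align*}
  \kappa_F(\rho)\coloneqq\frac1{\abs{\omega_F}}\Big(\sum_{T\in\omega_F}\abs T\rho_T^2\Big)^{1/2}\Big(\sum_{T\in\omega_F}\abs T\rho_T^{-2}\Big)^{1/2}=\kappa_F(\rho^{-1}).
\end{align*}
\end{definition}

\subsection{Face Coordinates}
Let $T$ have vertices $a,b,c$ and barycentric coordinates $\lambda_a,\lambda_b,\lambda_c$. The collapsed coordinates at $a$ are
\begin{align}\label{eq:collapsed}
  r\coloneqq1-\lambda_a,\qquad s\coloneqq\lambda_c/r,\qquad\abs T^{-1}\dd x=2r\dd r\dd s.
\end{align}
The edges through $a$ are $\{s=0\}$ and $\{s=1\}$, and the opposite edge $e(a)$ is $\{r=1\}$. For $v\in\PP_K(T)$ the average $\bar v(r)\coloneqq\int_0^1v\dd s$ belongs to $\PP_K$. Its value $\bar v(0)$ equals $v(a)$, and $\bar v(1)$ is the mean of $v$ over $e(a)$.

The \emph{vertex function} $\varphi_a$ is the polynomial in $r$ of degree at most $K$ that is orthogonal to $\PP_K^0$ in $L^2(2r\dd r)$ and satisfies $\varphi_a(1)=0$, $\varphi_a(0)>0$ and $\norm{\varphi_a}_T=1$. For an edge $e$ and $f\in\PP_K^0$, the \emph{edge function} $E_ef$ is the element of $\PP_K(T)$ of least norm that equals $f$ on $e$ and vanishes on the other two edges. Both types of functions are orthogonal to the \emph{bubbles}, that is, to the elements of $\PP_K(T)$ vanishing on $\partial T$.

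Every $v\in\PP_K(T)$ is uniquely the sum of a bubble and a function
\begin{align}\label{eq:w}
  w=\sum_aw_a\varphi_a+\sum_eE_ew_e,\qquad w_a\in\mathbb R,\quad w_e\in\PP_K^0.
\end{align}
We call the $w_F$ the \emph{face coordinates} of $v$. The coordinate $w_F$ depends only on $v|_F$, and in the same way for every triangle containing $F$. Hence a piecewise polynomial is continuous if and only if its face coordinates agree on each patch. For $K=1$ there are no edge coordinates, and conditions on edges are void.

\begin{definition}[Admissible pair]\label{def:admissible}
A pair $(k_{\mathrm v},k_{\mathrm e})\in(1,\infty)^2$ is \emph{admissible} for the degree $K$ if there are Hilbert norms $n_{\mathrm v}$ on $\mathbb R$ and $n_{\mathrm e}$ on $\PP_K^0$, the latter invariant under reflection of $[0,1]$, such that all $w$ as in \eqref{eq:w} satisfy
\begin{align}\label{eq:admissible}
  \sum_{F\subset T}\Big(1-\frac1{k_F}\Big)n_F(w_F)^2\leq\norm w_T^2\leq\sum_{F\subset T}\Big(1+\frac1{k_F}\Big)n_F(w_F)^2.
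\end{align}
Here $(k_F,n_F)$ stands for $(k_{\mathrm v},n_{\mathrm v})$ if $F$ is a vertex and for $(k_{\mathrm e},n_{\mathrm e})$ if $F$ is an edge.
\end{definition}

\subsection{Weighted $L^2$-Stability}

\begin{theorem}[Patch criterion]\label{thm:criterion}
Let $(k_{\mathrm v},k_{\mathrm e})$ be admissible, let $\vartheta<1$, and let $\rho$ be a weight. Assume that
\begin{align}\label{eq:criterion}
  \kappa_F(\rho)\leq\vartheta\,k_F
\end{align}
for all free faces $F$ with at most $m$ exceptions, and that $\kappa_F(\rho)\leq\kappa^*$ for the exceptions. Then
\begin{align*}
  \norm{\rho^{\pm1}Qu}_2\leq C\,\norm{\rho^{\pm1}u}_2\qquad\text{for all }u\in L^2(\Omega),
\end{align*}
where $C$ depends only on $k_{\mathrm v}$, $k_{\mathrm e}$, $\vartheta$, $m$ and $\kappa^*$.
\end{theorem}

\begin{proof}
For a set $Z$ of faces let $V_Z$ consist of the functions in $\mathcal L^1_K(\tria)$ whose coordinates vanish for all $F\in Z$. Let $Q_Z$ be the $L^2$-projection onto $V_Z$.

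\emph{Step 1 (No exceptions).} Suppose that \eqref{eq:criterion} holds for all $F\notin Z$. By symmetry it suffices to consider $\rho$. The bubble part of $Q_Zu$ is the elementwise projection of $u$ onto the bubbles, so it is bounded in the weighted norm.

For the remaining part let $X$ be the space of all families $x=(x_{T,F})_{F\subset T\in\tria}$ of face coordinates, with norm
\begin{align*}
  \norm x_X^2\coloneqq\sum_T\abs T\sum_{F\subset T}n_F(x_{T,F})^2.
\end{align*}
The orthogonal projection $P$ in $X$ onto the coordinates of $V_Z$ is given by $(Px)_{T,F}=0$ for $F\in Z$ and otherwise by
\begin{align*}
  (Px)_{T,F}=\frac1{\abs{\omega_F}}\sum_{T'\in\omega_F}\abs{T'}\,x_{T',F}.
\end{align*}
For $F\notin Z$ the Cauchy--Schwarz inequality yields
\begin{align}\label{eq:averaging}
  \sum_{T\in\omega_F}\abs T\rho_T^2\,n_F\big((Px)_{T,F}\big)^2\leq\kappa_F(\rho)^2\sum_{T\in\omega_F}\abs T\rho_T^2\,n_F(x_{T,F})^2.
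\end{align}

The $L^2$ inner product of functions of the form \eqref{eq:w} is represented on $X$ by a self-adjoint operator $I+Y$ that acts on each triangle separately. Let $k$ denote multiplication by $k_F$. Then \eqref{eq:admissible} says that $k^{1/2}Yk^{1/2}$ has norm at most one on each triangle. Set $\tn x\coloneqq\norm{\rho k^{-1/2}x}_X$. Since $P$ commutes with $k$, and $Y$ commutes with $\rho$, the estimates \eqref{eq:criterion} and \eqref{eq:averaging} give
\begin{align*}
  \tn{PYx}\leq\vartheta\,\norm{\rho k^{1/2}Yx}_X\leq\vartheta\,\tn x
  \qquad\text{and}\qquad
  \tn{Px}\leq\max\{k_{\mathrm v},k_{\mathrm e}\}\,\tn x.
\end{align*}

Let $x$ be the coordinates of $Q_Zu$, and let $g$ be those of the elementwise $L^2$-projection of $u$ onto $\PP_K$. Galerkin orthogonality reads $P(I+Y)(x-g)=0$. As $Px=x$, this means $x=Pg+PYg-PYx$. Therefore,
\begin{align*}
  (1-\vartheta)\tn x\leq\big(1+\max\{k_{\mathrm v},k_{\mathrm e}\}\big)\tn g.
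\end{align*}
By \eqref{eq:admissible} the norm $\tn\cdot$ is equivalent to the weighted $L^2$-norm of the associated function, and $\tn g\lesssim\norm{\rho u}_2$. This proves the estimate for $Q_Z$.

\emph{Step 2 (Releasing a face).} Suppose that $Q_Z$ satisfies both weighted estimates with constant $C$. Let $F\in Z$ and $Z'\coloneqq Z\setminus\{F\}$. Then $z\coloneqq(Q_{Z'}-Q_Z)u$ has the form $z=\phi-Q_Z\phi$, where $\phi$ has no bubble part and $\phi_F$ is its only nonzero coordinate. The functions $z$ and $\phi$ have the same coordinate at $F$, so \eqref{eq:admissible} shows
\begin{align*}
  \norm\phi_2^2\leq\frac{k_F+1}{k_F-1}\,\norm z_2^2.
\end{align*}
The norm $\norm\phi_T$ is the same for all $T\in\omega_F$. Hence $\norm{\rho\phi}_2\norm{\rho^{-1}\phi}_2=\kappa_F(\rho)\norm\phi_2^2$. With $\norm z_2^2=\skp uz$ we obtain
\begin{align*}
  \norm{\rho z}_2\norm z_2^2\leq\norm{\rho z}_2\norm{\rho^{-1}z}_2\norm{\rho u}_2\leq(1+C)^2\kappa_F(\rho)\,\frac{k_F+1}{k_F-1}\,\norm z_2^2\norm{\rho u}_2.
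\end{align*}
The same holds for $\rho^{-1}$. Thus $Q_{Z'}$ satisfies both estimates with a larger constant.

To conclude, apply Step 1 to the set $Z$ of all faces that are exceptional or not free, and release the exceptional ones by Step 2.
\end{proof}

\section{The Mass Matrix on a Triangle}\label{sec:element}
The aim of this section is the following result.

\begin{theorem}[Admissible pairs]\label{thm:admissible}
For $K=1$ the value $k_{\mathrm v}=5/3$ is admissible. For every $K\geq2$ the pair $(k_{\mathrm v},k_{\mathrm e})=(3,4/3)$ is admissible.
\end{theorem}

We compute the mass matrix in Subsection~\ref{sec:structure}. Subsection~\ref{sec:high} treats all $K\geq6$ at once, and Subsection~\ref{sec:low} treats the remaining degrees.

\subsection{Structure of the Mass Matrix}\label{sec:structure}
Throughout we use
\begin{align*}
  D\coloneqq\frac{(K+1)(K+2)}2,\qquad
  \nu_\ell\coloneqq\frac{(\ell+1)(\ell+2)}2,\qquad
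  \mu_\ell\coloneqq D-\frac{\ell(\ell+1)}2.
\end{align*}
Jacobi polynomials are denoted by $P_j^{(\alpha,\beta)}$. For $f\in\PP_K^0$ we define two norms and a functional by
\begin{align*}
  \norm f_0&\coloneqq\norm{E_ef}_T,\\
  \norm f_*&\coloneqq\min\{\norm v_T\colon v\in\PP_K(T),\ v|_e=f\},\\
  c(f)&\coloneqq\frac{(-1)^{K+1}}{\sqrt{D(D-1)}}\int_0^1f\dd s.
\end{align*}

\begin{lemma}[Vertex functions]\label{lem:vertex}
Let $w$ be as in \eqref{eq:w} and set $z\coloneqq\sum_eE_ew_e$. Then
\begin{align}\label{eq:mass}
  \norm w_T^2=\sum_aw_a^2+\varepsilon\sum_{a\neq b}w_aw_b+2\sum_aw_a\,c(w_{e(a)})+\norm z_T^2,
\end{align}
where $\varepsilon=-1/D$ for even $K$ and $\varepsilon=1/(D-1)$ for odd $K$. The second sum runs over ordered pairs, so the vertex block has the eigenvalues $1+2\varepsilon$ and $1-\varepsilon$.
\end{lemma}

\begin{proof}
The polynomials $p_j(r)\coloneqq\sqrt{j+1}\,P_j^{(0,1)}(2r-1)$ are orthonormal in $L^2(2r\dd r)$. They satisfy
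\begin{align*}
  p_j(1)=\sqrt{j+1},\qquad p_j(0)=(-1)^j(j+1)^{3/2},\qquad\int_0^1p_j\dd r=\frac{(-1)^j}{\sqrt{j+1}}.
\end{align*}
Let $R_t\coloneqq\sum_{j\leq K}p_j(t)p_j$ be the reproducing kernel at $t$. Summation gives $R_0(0)=D^2$, $R_1(1)=D$ and $R_0(1)=(-1)^KD$. Consequently,
\begin{align*}
  \varphi_a=\frac{R_0-(-1)^KR_1}{\sqrt{D(D-1)}}
  \qquad\text{and}\qquad
  \skp{\varphi_a}v_T=\frac{\bar v(0)-(-1)^K\bar v(1)}{\sqrt{D(D-1)}}.
\end{align*}
For $v=z$ the last expression equals $c(w_{e(a)})$. For $v=\varphi_b$ with $b\neq a$ we have $\bar v(0)=0$ and $\bar v(1)=\int_0^1\varphi_a\dd r$. Since $\int_0^1R_0\dd r=D$, and $\int_0^1R_1\dd r$ is one for even $K$ and zero for odd $K$, we obtain $\skp{\varphi_a}{\varphi_b}_T=\varepsilon$.
\end{proof}

\begin{lemma}[Edge functions]\label{lem:edge}
Let $e,e'$ be the edges through a vertex $a$, both parametrized by $r$. Then
\begin{align}\label{eq:A}
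  \skp{E_ef}{E_{e'}f'}_T=\skp f{Af'}_0\qquad\text{for all }f,f'\in\PP_K^0,
\end{align}
where the self-adjoint operator $A$ has the eigenfunctions and eigenvalues
\begin{align}\label{eq:eigen}
  (1-r)\,r^mP^{(2,2m+2)}_{K-1-m}(2r-1)\quad\text{and}\quad\frac{(-1)^{m+1}}{m+1},\qquad m=1,\dots,K-1.
\end{align}
Moreover, $z=\sum_eE_ew_e$ satisfies
\begin{align}\label{eq:twosided}
  \frac12\sum_e\norm{w_e}_*^2\leq\norm z_T^2\leq2\sum_e\norm{w_e}_0^2.
\end{align}
\end{lemma}

\begin{proof}
In $\PP_m\subset L^2(0,1)$ the reproducing kernels at $0$ and $1$ have norm $m+1$, and the cosine of their angle is $(-1)^m/(m+1)$.

Let $\chi_0,\dots,\chi_{K-1}$ be the functions in \eqref{eq:eigen}, now including $m=0$. They are orthogonal in $L^2(2r\dd r)$. Therefore $\lambda_a\PP_{K-1}(T)$ is the orthogonal sum of the spaces $\chi_m(r)\PP_m(s)$. The functions $\chi_m$ with $m\geq1$ form a basis of $\PP_K^0$. We conclude that
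\begin{align*}
  E_e\chi_m=\chi_m(r)q_m(s),\qquad E_{e'}\chi_m=\chi_m(r)q_m(1-s),
\end{align*}
where $q_m\in\PP_m$ has least norm subject to $q_m(0)=1$ and $q_m(1)=0$. The pair $q_m(s),q_m(1-s)$ is the dual basis of the two kernels. The cosine of its angle is thus $(-1)^{m+1}/(m+1)$, which proves \eqref{eq:A}. In particular $\norm A\leq1/2$, and the upper bound in \eqref{eq:twosided} follows.

For the lower bound choose $\psi_m\in r^m\PP_{K-m}$, $m=0,\dots,K$, orthonormal in $L^2(2r\dd r)$. Then $\PP_K(T)$ is the orthogonal sum of the spaces $\psi_m(r)\PP_m(s)$. Let $y_e$ be the minimizer in the definition of $\norm{w_e}_*$. Its $m$-th component is a multiple of $\psi_m(r)$ times the kernel at the endpoint corresponding to $e$. The component $m=0$ vanishes because $w_e$ vanishes at $a$. Hence $\abs{\skp{y_e}{y_{e'}}_T}\leq\frac12\norm{y_e}_T\norm{y_{e'}}_T$ for every pair of edges. Minimality gives $\skp z{y_e}_T=\norm{w_e}_*^2$, and so
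\begin{align*}
  \sum_e\norm{w_e}_*^2=\Big\langle z,\sum_ey_e\Big\rangle_T\leq\norm z_T\Big(2\sum_e\norm{w_e}_*^2\Big)^{1/2}.\qquad\qedhere
\end{align*}
\end{proof}

Let $L_\ell$ be the orthonormal Legendre polynomials on $[0,1]$, so that $L_\ell(1)=\sqrt{2\ell+1}$. For $j\geq 2$ let $b_j$ be the positive multiple of $s(1-s)P^{(2,2)}_{j-2}(2s-1)$ with unit norm in $L^2(0,1)$. The $b_j$ are orthonormal as well. Even and odd refer to the reflection of $[0,1]$. Functions of different parity are orthogonal with respect to both $\norm\cdot_0$ and $\norm\cdot_*$.

\begin{lemma}[The two edge norms]\label{lem:norms}
For $f=\sum_\ell\hat f_\ell L_\ell=\sum_j\tilde f_jb_j\in\PP_K^0$ we have
\begin{align}\label{eq:norms}
  \norm f_*^2=\sum_{\ell=0}^K\frac{\hat f_\ell^2}{\mu_\ell},\qquad\norm f_0^2=\sum_{j=2}^K\frac{\tilde f_j^2}{\mu_j}.
\end{align}
If $f$ is even or odd and $S_\ell\coloneqq\sum_{i\leq\ell}\sqrt{2i+1}\,\hat f_i$, then
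\begin{align}\label{eq:difference}
  \norm f_0^2-\norm f_*^2=\sum_{\ell\leq K-2}\frac{2\ell+3}{\nu_\ell\,\mu_\ell\,\mu_{\ell+2}}\,S_\ell^2,
\end{align}
where the sum runs over the indices $\ell\geq0$ that have the parity of $f$.
\end{lemma}

\begin{proof}
Use \eqref{eq:collapsed} with $e=e(a)$. The space $\PP_K(T)$ is the orthogonal sum of the spaces $r^\ell\PP_{K-\ell}(r)L_\ell(s)$. Its subspace of functions vanishing on the other two edges is the orthogonal sum of the spaces $r^j\PP_{K-j}(r)b_j(s)$. The functions $\sqrt{i+1}\,r^\ell P^{(0,2\ell+1)}_{i-\ell}(2r-1)$, $\ell\leq i\leq K$, form an orthonormal basis of $r^\ell\PP_{K-\ell}\subset L^2(2r\dd r)$. The least squared norm of an element with value one at $r=1$ is therefore $1/\sum_{i=\ell}^K(i+1)=1/\mu_\ell$. This proves \eqref{eq:norms}.

Summation by parts, with distances taken in $L^2(0,1)$, gives
\begin{align*}
  \norm f_0^2-\norm f_*^2=\sum_{\ell=0}^{K-1}\Big(\frac1{\mu_{\ell+1}}-\frac1{\mu_\ell}\Big)\big(\operatorname{dist}(f,\PP_\ell^0)^2-\operatorname{dist}(f,\PP_\ell)^2\big).
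\end{align*}
The last factor is the squared distance from $\sum_{i\leq\ell}\hat f_iL_i$ to $\PP_\ell^0$. Let $\ell$ have the parity of $f$. Among the polynomials in $\PP_\ell$ of this parity, evaluation at $1$ has squared norm $\nu_\ell$. Hence the factor equals $S_\ell^2/\nu_\ell$, and it has the same value for $\ell+1$. Finally, $S_\ell=f(1)=0$ if $\ell\geq K-1$, and $\mu_\ell-\mu_{\ell+2}=2\ell+3$.
\end{proof}

\subsection{High Degrees}\label{sec:high}
In view of \eqref{eq:twosided} we have to compare the two edge norms. By Lemma~\ref{lem:norms} this is a discrete Hardy inequality. We prove it by the classical method of positive supersolutions.

\begin{proposition}[Hardy inequality]\label{prop:hardy}
If $K\geq6$, then
\begin{align*}
  2\norm f_0^2+30\,c(f)^2\leq\tfrac72\norm f_*^2\qquad\text{for all }f\in\PP_K^0.
\end{align*}
\end{proposition}

\begin{proof}
The functional $c$ vanishes on odd functions, so we may assume that $f$ is even or odd. All indices below have the parity of $f$. Note that $D\geq28$. Set $\tau\coloneqq4$ in the even case and $\tau\coloneqq0$ in the odd case. Define
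\begin{align*}
  G_\ell\coloneqq(\nu_\ell+\tau)(D-\nu_\ell)^2,\qquad J_\ell\coloneqq\frac{G_\ell-G_{\ell-2}}{(2\ell+1)\mu_\ell}\quad\text{for }1\leq\ell\leq K.
\end{align*}
In the odd case $G_{-1}=S_{-1}=0$.

\emph{Step 1 (Supersolution).} Expanding the difference gives
\begin{align*}
  J_\ell=3\mu_\ell-2D-2\tau-5+\frac{3D+\tau+1}{\mu_\ell}.
\end{align*}
Let $1\leq\ell\leq K-2$ and $y\coloneqq D-\nu_\ell$. Then $\mu_\ell\mu_{\ell+2}=y^2-y-2\nu_\ell$, and hence
\begin{align*}
  J_\ell-J_{\ell+2}=\frac{2\ell+3}{\mu_\ell\mu_{\ell+2}}\big(3y^2-6y-9\nu_\ell-\tau-1\big).
\end{align*}
We claim that
\begin{align}\label{eq:super}
  \frac{J_\ell-J_{\ell+2}}{G_\ell}\geq\frac43\,\frac{2\ell+3}{\nu_\ell\,\mu_\ell\,\mu_{\ell+2}}.
\end{align}
This is equivalent to
\begin{align*}
  \Big(\frac53-\frac{4\tau}{3\nu_\ell}\Big)y^2-6y-9\nu_\ell-\tau-1\geq0.
\end{align*}
For $\ell=2$ the left-hand side is $\frac79y^2-6y-59$, which is positive since $y\geq22$. In all other cases $\tau/\nu_\ell\leq4/15$. Moreover, $y\geq2K+1\geq\max\{13,2\ell+5\}$, and so $8\nu_\ell=(2\ell+3)^2-1\leq(y-2)^2-1$. The left-hand side is then at least $\frac{67}{360}y^2-\frac32y-\frac{67}8$, which is positive for $y\geq13$.

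\emph{Step 2 (Summation).} For positive $G_\ell$ and $G_{\ell-2}$ we have the elementary inequality
\begin{align*}
  \frac{\hat f_\ell^2}{\mu_\ell}=\frac{(S_\ell-S_{\ell-2})^2}{(2\ell+1)\mu_\ell}\geq J_\ell\Big(\frac{S_\ell^2}{G_\ell}-\frac{S_{\ell-2}^2}{G_{\ell-2}}\Big).
\end{align*}
It remains true for $\ell=1$ if the second quotient is omitted. It also remains true for $\ell\geq K-1$, where $S_\ell=0$ and $G_\ell\geq0$, if the first quotient is omitted. We sum over $\ell\geq1$ and use \eqref{eq:super} and \eqref{eq:difference}. For odd $f$ this yields $\norm f_*^2\geq\frac43(\norm f_0^2-\norm f_*^2)$, which is the claim. For even $f$ the terms with $\ell=0$ are left over, and we obtain
\begin{align*}
  \frac32\norm f_*^2-2\big(\norm f_0^2-\norm f_*^2\big)\geq\frac{S_0^2}D\Big(\frac32-\frac32\,\frac{DJ_2}{G_0}-\frac6{D-3}\Big).
\end{align*}
Since $3D^2-36D-17\geq0$, we have
\begin{align*}
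  \frac{DJ_2}{G_0}=\frac{D\,(D^2-22D+71)}{5(D-3)(D-1)^2}\leq\frac{D-17}{5(D-3)}.
\end{align*}
The bracket is thus at least $\frac65-\frac9{5(D-3)}\geq1.128$. The claim follows from $S_0^2/D=(D-1)c(f)^2\geq27c(f)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible} for $K\geq6$]
By Lemma~\ref{lem:vertex} the eigenvalues of the vertex block lie in $[13/14,37/35]$. Young's inequality gives
\begin{align*}
  -\tfrac8{25}w_a^2-\tfrac{25}8c(f)^2\leq2w_a\,c(f)\leq\tfrac17w_a^2+7c(f)^2.
\end{align*}
With \eqref{eq:mass} and \eqref{eq:twosided} we find
\begin{align*}
  \norm w_T^2&\geq\frac35\sum_aw_a^2+\sum_e\Big(\frac12\norm{w_e}_*^2-\frac{25}8c(w_e)^2\Big),\\
  \norm w_T^2&\leq\frac65\sum_aw_a^2+\sum_e\Big(2\norm{w_e}_0^2+7c(w_e)^2\Big).
\end{align*}
Choose $n_{\mathrm v}(t)^2\coloneqq\frac9{10}t^2$ and $n_{\mathrm e}(f)^2\coloneqq2\norm f_*^2-\frac{25}2c(f)^2$. Since $7+\frac{175}8<30$, Proposition~\ref{prop:hardy} shows $2\norm f_0^2+7c(f)^2\leq\frac74n_{\mathrm e}(f)^2$. In particular $n_{\mathrm e}$ is a norm, and the two displayed bounds give \eqref{eq:admissible} with $(k_{\mathrm v},k_{\mathrm e})=(3,4/3)$.
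\end{proof}

\subsection{Low Degrees}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:admissible} for $K\leq5$]
For $K=1$ the mass matrix has the eigenvalues $2$ and $1/2$. Thus \eqref{eq:admissible} holds with $n_{\mathrm v}(t)^2=\frac54t^2$ and $k_{\mathrm v}=5/3$.

Let $2\leq K\leq5$. By \eqref{eq:norms} the functions $\sqrt{\mu_j}\,b_j$, $j=2,\dots,K$, are an orthonormal basis with respect to $\norm\cdot_0$. Expanding the eigenfunctions \eqref{eq:eigen} in this basis gives the following symmetric matrices $A$ for $K=2,3,4,5$:
\begin{gather*}
  \frac12,\qquad
  \frac16\begin{pmatrix}-1&-2\\-2&2\end{pmatrix},\qquad
  \frac1{168}\begin{pmatrix}12&6\sqrt{21}&18\sqrt5\\6\sqrt{21}&21&-5\sqrt{105}\\18\sqrt5&-5\sqrt{105}&37\end{pmatrix},\\
  \frac1{840}\begin{pmatrix}-30&-5\sqrt{210}&-15\sqrt{66}&-10\sqrt{231}\\-5\sqrt{210}&-105&-\sqrt{385}&21\sqrt{110}\\-15\sqrt{66}&-\sqrt{385}&191&-53\sqrt{14}\\-10\sqrt{231}&21\sqrt{110}&-53\sqrt{14}&126\end{pmatrix}.
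\end{gather*}
On the even basis functions the functional $c$ is given, up to an irrelevant overall sign, by the vectors
\begin{align*}
  \sqrt{\tfrac1{12}},\qquad\sqrt{\tfrac7{108}},\qquad\Big(\sqrt{\tfrac1{21}},\sqrt{\tfrac1{420}}\Big)^{\!\top},\qquad\Big(\sqrt{\tfrac1{28}},\sqrt{\tfrac{11}{4200}}\Big)^{\!\top}.
\end{align*}

Let $A_{++}$, $A_{--}$ and $A_{+-}$ be the even, odd and mixed blocks of $A$. Number the vertices cyclically, give each edge the number of the opposite vertex, and orient the edges cyclically. Consider coordinates that are multiplied by a third root of unity $\zeta$ from one face to the next, and multiply the odd coordinates by the imaginary unit. By \eqref{eq:mass} and \eqref{eq:A} the mass matrix decomposes into
\begin{align*}
  M_1=\begin{pmatrix}1+2\varepsilon&c^\top\\c&I+2A_{++}\end{pmatrix},\qquad M_2=I-2A_{--}
\end{align*}
for $\zeta=1$, and into
\begin{align*}
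  M_3=\begin{pmatrix}1-\varepsilon&c^\top&0\\c&I-A_{++}&\pm\sqrt3A_{+-}\\0&\pm\sqrt3A_{+-}^\top&I+A_{--}\end{pmatrix}
\end{align*}
for the two other roots. The sign $\pm$ does not affect definiteness.

We choose $n_{\mathrm v}(t)^2=\alpha t^2$ and $n_{\mathrm e}(f)^2=\beta\norm f_0^2$, where
\begin{align*}
  (\alpha,\beta)=\big(\tfrac{11}{12},\tfrac{11}8\big)\quad\text{for }K=2,\qquad(\alpha,\beta)=\big(1,\tfrac87\big)\quad\text{for }K=3,4,5.
\end{align*}
Let $N_-$ be diagonal with the entry $\frac23\alpha$ for the vertex and $\frac14\beta$ for the edge coordinates. Define $N_+$ likewise with $\frac43\alpha$ and $\frac74\beta$. Then \eqref{eq:admissible} follows if all matrices $M_i-N_-$ and $N_+-M_i$ are positive definite. Table~\ref{tab:pivots} lists lower bounds for their pivots in Gaussian elimination, and all of them are positive.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|l|}
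\hline
$K$&$i$&Pivots of $M_i-N_-$&Pivots of $N_+-M_i$\\\hline
2&1&1.65, 0.005&0.40, 0.35\\
 &3&0.15, 0.02&1.90, 0.01\\\hline
3&1&0.38, 0.38&1.33, 0.06\\
 &2&0.04&1.66\\
 &3&1.04, 0.56, 0.10&0.66, 0.33, 0.25\\\hline
4&1&1.15, 0.65, 0.13&0.55, 0.44, 0.31\\
 &2&0.46&1.25\\
 &3&0.83, 0.16, 0.52, 0.27&0.87, 0.90, 0.79, 0.21\\\hline
5&1&1.16, 0.57, 0.35&0.54, 0.91, 0.19\\
 &2&0.41, 0.30&1.30, 0.53\\
 &3&0.86, 0.50, 0.27, 0.63, 0.21&0.85, 1.04, 1.00, 0.67, 0.31\\\hline
\end{tabular}
\medskip
\caption{Lower bounds for the pivots when the unknowns are eliminated from last to first. For $K=2$ the matrix $M_2$ is empty.}\label{tab:pivots}
\end{table}

\section{Patches with Large Angles}\label{sec:patches}
We now consider the weight $\rho_T=\abs T^{-1/2}$ and write $\kappa_F$ for its characteristic. With $N\coloneqq\#\omega_F$, Definition~\ref{def:kappa} becomes
\begin{align}\label{eq:kappa}
  \kappa_F^2=N\,\frac{\sum_{T\in\omega_F}\abs T^2}{\big(\sum_{T\in\omega_F}\abs T\big)^2}\leq N.
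\end{align}
A triangle with angles at least $\theta$ and an edge of length $l$ satisfies
\begin{align}\label{eq:area}
  \tfrac14l^2\tan\theta\leq\abs T\leq\tfrac14l^2\cot(\theta/2).
\end{align}
By the law of sines, the ratio of any two of its edges is at least $\sin\theta$.

\begin{lemma}[Edge patches]\label{lem:edgepatch}
If the areas in the patch of an edge $e$ differ by a factor of at most $15.6$, then $\kappa_e\leq0.999\cdot\frac43$. This is the case if all angles in the patch are at least $20^\circ$.
\end{lemma}

\begin{proof}
For a boundary edge we have $\kappa_e=1$. Otherwise $\kappa_e^2=2(1+t^2)/(1+t)^2$ with the area ratio $t\in[1,15.6]$, and so $\kappa_e^2\leq1.7736$. The last assertion follows from \eqref{eq:area} and $\cot10^\circ\cot20^\circ<15.6$.
\end{proof}

\begin{lemma}[Vertex patches]\label{lem:vertexpatch}
Let $a$ be a vertex that is not a reentrant corner of $\Omega$, and let all angles in $\omega_a$ be at least $\theta$.
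\begin{enumerate}
\item If $\theta=20^\circ$, then $\kappa_a^2\leq8.75$.
\item If $\theta=36^\circ$, then $\kappa_a^2\leq2.76$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1 (Lower bounds for the areas).} A patch with one triangle has $\kappa_a=1$. Any other boundary patch is glued abstractly to its mirror image along both boundary edges. This doubles $N$ and leaves \eqref{eq:kappa} unchanged. In all cases we thus have a cyclic sequence of $N\geq3$ triangles $T_j$, $j\in\mathbb Z/N\mathbb Z$, in which consecutive ones share an edge and the angles at $a$ add up to at most $360^\circ$.

Normalize the areas $A_j\coloneqq\abs{T_j}$ so that $A_0=1$ is the largest. Let $l_1\geq l_2$ be the lengths of the edges of $T_0$ through $a$, shared with $T_1$ and $T_{-1}$, respectively. The angle $\phi$ between them is at most $360^\circ-(N-1)\theta$. Set
\begin{align*}
  \sigma\coloneqq\sin\theta,\qquad x\coloneqq\tfrac14l_1^2\tan\theta,\qquad y\coloneqq\tfrac14l_2^2\tan\theta,\qquad b\coloneqq\frac{\tan\theta}{2\sin\phi}.
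\end{align*}
From $l_1l_2\sin\phi=2$, from \eqref{eq:area} and from the bound on edge ratios we obtain
\begin{align}\label{eq:xy}
\begin{gathered}
  xy=b^2,\qquad\sigma b\leq y\leq b\leq x\leq b/\sigma,\\
  A_j\geq\sigma^{2(j-1)}x,\qquad A_{-j}\geq\sigma^{2(j-1)}y\qquad\text{for }1\leq j<N/2.
\end{gathered}
\end{align}
These relations persist if $x$, $y$ and $b$ are decreased by a common factor. We may therefore replace $b$ by any positive lower bound.

\emph{Step 2 ($\theta=20^\circ$).} Here $N\leq18$. Let $R\coloneqq\sum_{j\neq0}A_j\geq2b$. If $R\geq1$, then $\sum_jA_j^2\leq1+R$ gives $\kappa_a^2/N\leq1/(1+R)\leq1/2$. If $R\leq1$, we use $A_1A_{-1}\geq b^2$ to find
\begin{align*}
  \frac{\kappa_a^2}N\leq\frac{1+R^2-2b^2}{(1+R)^2}.
\end{align*}
This quotient has no interior maximum in $R\in[2b,1]$. In both cases we conclude
\begin{align*}
  \frac{\kappa_a^2}N\leq\max\Big\{\frac{1+2b^2}{(1+2b)^2},\frac12\Big\}.
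\end{align*}
For $N\leq15$, $N=16$ and $N=17$ we may take $b=0.1819$, $0.2101$ and $0.283$. The resulting bounds for $\kappa_a^2$ are $8.60$, $8.64$ and $8.5$. For $N=18$ we have $\phi=20^\circ$ and $R\geq2b\geq1.064$. Hence $\kappa_a^2\leq18/2.064<8.75$.

\emph{Step 3 ($\theta=36^\circ$).} Here $N\leq10$. Let $W\coloneqq\sum_jA_j(\frac32-A_j)$. Young's inequality shows $W\leq\frac9{16}(\sum_jA_j)^2/\sum_jA_j^2$, that is,
\begin{align}\label{eq:W}
  \kappa_a^2\leq\frac{9N}{16W}.
\end{align}
Let $g(t)\coloneqq t(\frac32-t)$ for $0\leq t\leq\frac12$ and $g(t)\coloneqq\frac12$ for $t\geq\frac12$. This function is concave and nondecreasing, and $t(\frac32-t)\geq g(t)$ on $[0,1]$. For $N\leq4$ we get $W\geq\frac12+g(0.363)>0.91$, and so $\kappa_a^2<2.5$.

For $N\geq5$ choose $n<N/2$ and set $H(t)\coloneqq\sum_{j=0}^{n-1}g(\sigma^{2j}t)$. By \eqref{eq:xy} we have $W\geq\frac12+H(x)+H(y)$. Let $d_-$ and $d_+$ be the slopes of the chords of $H$ over $[\sigma b,b]$ and $[b,b/\sigma]$. Concavity and $xy=b^2$ imply
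\begin{align*}
  W&\geq\tfrac12+2H(b)+d_-(y-b)+d_+(x-b)\\
  &\geq\tfrac12+2H(b)-b\big(\sqrt{d_-}-\sqrt{d_+}\big)^2.
\end{align*}
Table~\ref{tab:patch} evaluates this bound and \eqref{eq:W} in the remaining cases.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|ccc|c|c|}
\hline
$N$&$n$&$b$&$H(\sigma b)$&$H(b)$&$H(b/\sigma)$&$W\geq$&$\kappa_a^2\leq$\\\hline
$5,\dots,8$&2&0.363&0.3797&0.5851&0.7745&1.635&2.76\\
9&4&0.381&0.4490&0.6959&0.9352&1.850&2.74\\
10&4&0.618&0.6708&0.9175&1.1486&2.290&2.46\\\hline
\end{tabular}
\medskip
\caption{Vertex patches with angles at least $36^\circ$. The values of $H$ are rounded.}\label{tab:patch}
\end{table}

\section{Sobolev Stability}\label{sec:sobolev}
Let $h$ be the piecewise constant function with $h|_T=\operatorname{diam}(T)$. We denote by $W^{1,2}_\Gamma(\Omega)$ the functions in $W^{1,2}(\Omega)$ with zero trace on $\Gamma$. Recall $\theta_K$ from \eqref{eq:thetaK}.

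\subsection{The Main Result}

\begin{theorem}[Stability under a minimum angle condition]\label{thm:main}
Let $K\geq1$, and let all angles of $\tria$ be at least $\theta_K$. Then
\begin{alignat}{2}
  \norm{h^{\pm1}Qu}_2&\leq C\,\norm{h^{\pm1}u}_2&\qquad&\text{for all }u\in L^2(\Omega),\label{eq:main1}\\
  \norm{h^{-1}(u-Qu)}_2&\leq C\,\norm{\nabla u}_2&&\text{for all }u\in W^{1,2}_\Gamma(\Omega),\label{eq:main2}\\
  \norm{\nabla Qu}_2&\leq C_K\norm{\nabla u}_2&&\text{for all }u\in W^{1,2}_\Gamma(\Omega).\label{eq:main3}
\end{alignat}
The constant $C$ depends only on the number of reentrant corners of $\Omega$ outside $\Gamma$, and $C_K$ depends in addition on $K$.

The estimates remain valid if up to $m$ triangles have a smaller minimum angle, which is at least $\theta_0>0$. The constants then also depend on $m$ and $\theta_0$.
\end{theorem}

\begin{proof}
Call a free face exceptional if it is a reentrant corner or belongs to one of the $m$ triangles. On exceptional faces \eqref{eq:kappa} gives $\kappa_F^2\leq360^\circ/\theta_0$, where $\theta_0\coloneqq\theta_K$ if $m=0$. Consider any other free face. Note that $8.75<(0.999\cdot3)^2$ and $2.76<(0.999\cdot\frac53)^2$. Hence Lemmas~\ref{lem:edgepatch} and~\ref{lem:vertexpatch} show \eqref{eq:criterion} with $\vartheta=0.999$ for the admissible values of Theorem~\ref{thm:admissible}. Since $h|_T\eqsim\abs T^{1/2}$, Theorem~\ref{thm:criterion} proves \eqref{eq:main1}.

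Let $\Pi\colon W^{1,2}_\Gamma(\Omega)\to\mathcal L^1_{1,\Gamma}(\tria)$ be the Scott--Zhang operator \cite{SZ90}. It satisfies
\begin{align*}
  \norm{h^{-1}(u-\Pi u)}_2+\norm{\nabla\Pi u}_2\lesssim\norm{\nabla u}_2
\end{align*}
with a constant depending only on the minimum angle. We have $Qu=\Pi u+Q(u-\Pi u)$, and \eqref{eq:main1} yields $\norm{h^{-1}Q(u-\Pi u)}_2\lesssim\norm{\nabla u}_2$. This gives \eqref{eq:main2}. An inverse estimate on each triangle then gives \eqref{eq:main3}.
\end{proof}

For $K\geq2$ the specific angle can be traded for a condition that is invariant under affine maps.

\begin{corollary}[Bounded valence]\label{cor:valence}
Let $K\geq2$. Assume that every free vertex belongs to at most nine triangles, and that the areas of triangles with a common edge differ by a factor of at most $15$. Then \eqref{eq:main1}--\eqref{eq:main3} hold with constants depending only on the minimum angle of $\tria$, however small it is, and in the case of \eqref{eq:main3} on $K$.
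\end{corollary}

\begin{proof}
In a vertex patch with at least two triangles, the largest one covers at most $15/16$ of the area. Thus \eqref{eq:kappa} gives $\kappa_a^2\leq9\cdot\frac{15}{16}<8.75$. Lemma~\ref{lem:edgepatch} covers the edges, and we conclude as above.
\end{proof}

\subsection{Mesh Generation}
For inputs without acute angles, Ruppert's algorithm can be run with any angle bound up to $20.7^\circ$, see \cite{Rup95,She02}. Theorem~\ref{thm:main} therefore gives $W^{1,2}$-stability on the resulting meshes for all $K\geq2$, uniformly in the local feature size. The theorem still applies after smoothing, edge flips, coarsening or mesh motion, provided the angle bound is kept. By \cite{TV16}, the spatial Galerkin discretization of the heat equation is quasi-optimal on all these meshes.

\begin{remark}[Comparison with grading conditions]\label{rem:Morley}
Trisect the angles of an equilateral triangle. The adjacent trisectors meet in the vertices of a smaller equilateral triangle. They divide the remainder into three triangles with angles $(20^\circ,20^\circ,140^\circ)$ and three with angles $(20^\circ,80^\circ,80^\circ)$. Repeating this construction in the inner triangle gives a family of conforming meshes with minimum angle $20^\circ$.

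In each layer of triangles the diameter decreases by the factor $\sqrt3/(8\sin^320^\circ)>5.41$. Hence no mesh size function that is uniformly equivalent to $h$ on this family has a smaller grading. Condition \eqref{eq:DST} requires $\gamma<3.74$ for $K=2$, and it fails for this family for all $K\leq17$. Theorem~\ref{thm:main} applies for all $K\geq2$.
\end{remark}

\begin{thebibliography}{GHS16}

\bibitem[AJ19]{AJ19} M.~Ainsworth and S.~Jiang, \emph{Preconditioning the mass matrix for high order finite element approximation on triangles}, SIAM J. Numer. Anal. 57 (2019), 355--377.

\bibitem[BPS02]{BPS02} J.~H. Bramble, J.~E. Pasciak, and O.~Steinbach, \emph{On the stability of the $L^2$ projection in $H^1(\Omega)$}, Math. Comp. 71 (2002), 147--156.

\bibitem[BY14]{BY14} R.~E. Bank and H.~Yserentant, \emph{On the $H^1$-stability of the $L_2$-projection onto finite element spaces}, Numer. Math. 126 (2014), 361--381.

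\bibitem[Car02]{Car02} C.~Carstensen, \emph{Merging the Bramble--Pasciak--Steinbach and the Crouzeix--Thom\'ee criterion for $H^1$-stability of the $L^2$-projection onto finite element spaces}, Math. Comp. 71 (2002), 157--163.

\bibitem[Car04]{Car04} C.~Carstensen, \emph{An adaptive mesh-refining algorithm allowing for an $H^1$ stable $L^2$ projection onto Courant finite element spaces}, Constr. Approx. 20 (2004), 549--564.

\bibitem[CT87]{CT87} M.~Crouzeix and V.~Thom\'ee, \emph{The stability in $L_p$ and $W^1_p$ of the $L_2$-projection onto finite element function spaces}, Math. Comp. 48 (1987), 521--532.

\bibitem[DLT26]{DLT26} L.~Diening, V.~Lingert, and T.~Tscherpel, \emph{Sobolev stability of the $L^2$-projection on hybrid meshes}, arXiv:2607.02362 (2026).

\bibitem[DST21]{DST21} L.~Diening, J.~Storn, and T.~Tscherpel, \emph{On the Sobolev and $L^p$-stability of the $L^2$-projection}, SIAM J. Numer. Anal. 59 (2021), 2571--2607.

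\bibitem[DST23]{DST23} L.~Diening, J.~Storn, and T.~Tscherpel, \emph{Grading of triangulations generated by bisection}, arXiv:2305.05742 (2023).

\bibitem[GHS16]{GHS16} F.~D. Gaspoz, C.-J. Heine, and K.~G. Siebert, \emph{Optimal grading of the newest vertex bisection and $H^1$-stability of the $L_2$-projection}, IMA J. Numer. Anal. 36 (2016), 1217--1241.

\bibitem[Muc72]{Muc72} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem[Osw08]{Osw08} P.~Oswald, \emph{A counterexample concerning the $L_2$-projector onto linear spline spaces}, Math. Comp. 77 (2008), 221--226.

\bibitem[Rup95]{Rup95} J.~Ruppert, \emph{A Delaunay refinement algorithm for quality 2-dimensional mesh generation}, J. Algorithms 18 (1995), 548--585.

\bibitem[She02]{She02} J.~R. Shewchuk, \emph{Delaunay refinement algorithms for triangular mesh generation}, Comput. Geom. 22 (2002), 21--74.

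\bibitem[SZ90]{SZ90} L.~R. Scott and S.~Zhang, \emph{Finite element interpolation of nonsmooth functions satisfying boundary conditions}, Math. Comp. 54 (1990), 483--493.

\bibitem[TV16]{TV16} F.~Tantardini and A.~Veeser, \emph{The $L^2$-projection and quasi-optimality of Galerkin methods for parabolic equations}, SIAM J. Numer. Anal. 54 (2016), 317--340.

\end{thebibliography}

\end{document}
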